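\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{mainthm}{Main theorem}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\defin}{\textbf}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mM}{\mathcal M}
\newcommand{\uU}{\mathcal U}
\newcommand{\p}{\partial}
\numberwithin{equation}{section}

\title[Convex Domains in Uniruled Manifolds]{Convex Domains in Uniruled
Symplectic Manifolds Can Have Disconnected Boundary}
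\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every dimension $2n\ge 6$, a closed uniruled symplectic
manifold can contain a connected convex domain with any number of boundary
components. In dimension six this already happens in iterated blow-ups of
$\CP^3$ along curves, whereas it cannot happen in dimension four. The Lefschetz
hyperplane theorem does survive in a weak form: the fundamental group of a
concave domain in a uniruled manifold has image of finite index, and every
finite index occurs. The examples come from a procedure that makes the normal
bundle of a torus or K3 divisor ample. It also produces a nonseparating contact
hypersurface in a symplectic Calabi-Yau six-manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{The statement}

\subsection{Main result and consequences}

The purpose of this note is to establish the following.

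\begin{mainthm}
Let $n\ge3$ and $k\ge1$. There is a closed uniruled symplectic manifold
$(M,\omega)$ of dimension $2n$ containing a connected convex domain whose
boundary has exactly $k$ components. If $n=3$, one can take $(M,\omega)$ to be
obtained from $\CP^3$ by $2k+1$ blow-ups along symplectic surfaces and
deformations of the symplectic form.
\end{mainthm}

By a \defin{domain} we mean a compact submanifold of codimension zero with
nonempty smooth boundary. It is \defin{convex} if there is a vector field $Y$
near its boundary that satisfies $\mathcal L_Y\omega=\omega$ and points
transversely outward, and \defin{concave} if there is one that points inward.
In either case the boundary is a hypersurface of contact type. A
\defin{divisor} is a closed symplectic submanifold of codimension two. Closed
ambient manifolds are always connected.

The basic concave domain is a tubular neighborhood of a hyperplane section. The
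Lefschetz theorem says that such a section is connected and carries the
fundamental group. Both properties fail for concave domains in general
symplectic manifolds, by McDuff's examples \cite{McDuff91}. It is natural to
ask whether a covering family of holomorphic spheres restores them. It does in
dimension four (Proposition~\ref{prop:four}), and connectedness also holds for
K\"ahler forms on rationally connected projective manifolds
(Remark~\ref{rem:kahler}). The main theorem shows that in every dimension above
four, the answer for connectedness is no. For the fundamental group, the answer
is as follows.

\begin{thm}\label{thm:index}
\leavevmode
\begin{enumerate}
\item[(a)] If $C$ is a connected concave domain in a closed uniruled symplectic
manifold $M$, then the image of $\pi_1(C)\to\pi_1(M)$ has finite index.
\item[(b)] For all $n\ge3$ and $k\ge1$ there is such a pair with $\dim M=2n$
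for which the index is $k$.
\end{enumerate}
\end{thm}

Wendl \cite{Wendl} proved that contact type hypersurfaces in uniruled manifolds
separate. Our construction shows that in dimension six, his hypothesis cannot
be traded for the vanishing of the first Chern class.

\begin{thm}\label{thm:CY}
There is a closed symplectic six-manifold $Z$ with $c_1(Z)=0\in H^2(Z;\ZZ)$ that
contains a nonseparating hypersurface of contact type.
\end{thm}

This has no counterpart in dimension four, see Remark~\ref{rem:CYfour}.

\begin{remark}
We should be plain about the scope of these results. The Lefschetz question
above is a natural test of what uniruledness implies, and we have not found it
treated in the literature, but it is not a named conjecture. Two harder
problems nearby are not solved here. First, the symplectic form on our convex
domains is not exact, and we do not know whether a \emph{Liouville} domain with
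disconnected boundary can lie in a uniruled manifold. Second, the hypersurface
in Theorem~\ref{thm:CY} is strongly fillable. It therefore says nothing about
the higher-dimensional version of the conjecture in \cite{ABW} that contact
hypersurfaces of closed symplectic manifolds are always fillable.
\end{remark}

\subsection{Recollections on uniruled manifolds}\label{sec:GW}

\begin{defn}
A closed symplectic manifold $(M,\omega)$ is \defin{uniruled} if there is a
class $0\ne A\in H_2(M)$ for which some genus zero Gromov-Witten invariant
$\langle \PD[\pt],a_2,\ldots,a_m\rangle_A$ is nonzero, where
$a_j\in H^*(M;\QQ)$.
\end{defn}

Projective spaces are uniruled, and so are holomorphic $\CP^1$-bundles over
complex tori with a K\"ahler form. We use two further facts.

\begin{enumerate}
\item[(U)] Uniruledness is preserved by deformations of the symplectic form and
by symplectic blow-ups along closed symplectic submanifolds. This is the
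theorem of Hu, Li and Ruan \cite{HLR}.
\item[(V)] For each $\omega$-compatible almost complex structure $J$, the
compact space $\mM=\overline{\mM}_{0,m}(M,J,A)$ of stable maps has a virtual
class. This is a linear functional $\mu$ on the \v Cech cohomology
$\check H^*(\mM;\QQ)$ with
$\langle a_1,\ldots,a_m\rangle_A=\mu(\ev_1^*a_1\cup\cdots\cup\ev_m^*a_m)$.
See \cite{Pardon} or \cite{HS}.
\end{enumerate}

Fact (U) is used only to see that our examples are uniruled, in the sense of
\cite{HLR}. Fact (V) is used only for Theorem~\ref{thm:index}(a), whose proof
applies to any definition of the invariants that has this property.

\subsection{Discussion}

\subsubsection{Disconnected convex boundaries}
McDuff \cite{McDuff91} found the first connected convex domains with
disconnected boundary. Further examples are due to Geiges \cite{Geiges} and
Mitsumatsu \cite{Mitsumatsu}, and in all dimensions to Massot, Niederkr\"uger
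and Wendl \cite{MNW}. Holomorphic spheres have usually served to rule such
domains out, as in \cite{McDuff91,ABW}. The boundary components in our examples
are Boothby-Wang circle bundles over tori or K3 surfaces.

\subsubsection{The mechanism}
Inflating along a divisor whose normal bundle has negative degree decreases its
volume, and one expects the divisor to collapse eventually. But the volume
along a line of symplectic classes on a torus or a K3 surface can reach a
positive minimum and then grow again. This observation underlies the circle
actions of McDuff \cite{McDuff88}, Karshon \cite{Karshon} and Tolman
\cite{Tolman}, and Karshon's manifold is the closest precursor of our examples.
Beyond the minimum, the same normal bundle has positive degree. We add a second
round of blow-ups, which makes its Chern class an exact positive multiple of
the symplectic class and so produces a boundary of contact type. Everything
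takes place near the divisor, so it can be done on many parallel copies at
once.

\subsubsection{Fundamental groups}
Theorem~\ref{thm:index}(a) is a symplectic analogue of Nori's weak Lefschetz
theorem \cite{Nori}; see also \cite{NR}. Its proof lifts holomorphic spheres to
a covering space and traps them behind a pseudoconvex hypersurface. That
argument is taken from Albers-Bramham-Wendl \cite{ABW} and Wendl \cite{Wendl},
who apply it to infinite cyclic covers. Pieloch \cite{Pieloch} proved that
$\pi_1(M)$ itself is finite when there is a nonzero invariant with two point
insertions. For cohomological obstructions to nonseparating hypersurfaces, see
Sackel \cite{Sackel}.

\section{Some preparations}

We first fix a class of divisors whose symplectic forms and normal bundles are
described by linear algebra. We then introduce two moves that act on these
data.

\subsection{Linear divisors}\label{sec:linear}

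Let $B$ be one of the following manifolds, equipped with a vector space $\Pi$
of closed $2$-forms.

\begin{itemize}
\item \emph{Torus model.} Here $B=\TT^{2d}=\RR^{2d}/\ZZ^{2d}$ with $d\ge2$, and
$\Pi$ consists of the forms with constant coefficients.
\item \emph{K3 model.} Here $B\subset\CP^3$ is the Fermat quartic. By Yau's
theorem it has a hyperk\"ahler metric whose K\"ahler form $h$ represents the
hyperplane class. We let $\Pi$ be the span of its three K\"ahler forms.
\end{itemize}

In both cases $H^2(B;\ZZ)$ is torsion free and $\Pi$ injects into $H^2(B;\RR)$.
We identify elements of $\Pi$ with their classes. In both cases $\Pi$ is also
spanned by rational classes. For the K3 model this holds because the Fermat
quartic has Picard number $20$ (see \cite{Huybrechts}), so the real part of
$H^{2,0}\oplus H^{0,2}$ is spanned by its transcendental lattice.

\begin{defn}
Let $\sigma,N\in\Pi$. A divisor $D\subset(X,\omega)$, parametrized by a
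diffeomorphism $\iota:B\to D$, has \defin{type} $(\sigma,N)$ if
$\iota^*\omega=\sigma$ and the first Chern class of its normal bundle is $N$.
\end{defn}

We allow $\iota$ to be changed by an isotopy, which does not affect the
identification of $H^*(D)$ with $H^*(B)$.

Let $D$ have type $(\sigma,N)$, and let $P\to B$ be the unit circle bundle of
its normal bundle. Choose a connection form $\alpha$ on $P$ with integral $1$
over the fibers and $d\alpha=-N$. Write $\rho=\pi|z|^2$ on the normal bundle.
By the symplectic neighborhood theorem, for small $\epsilon>0$ a neighborhood
of $D$ is identified with the disk bundle $\{\rho\le\epsilon\}$, on which
\begin{equation}\label{eq:model}
\omega=\sigma+d(\rho\alpha)=\sigma-\rho N+d\rho\wedge\alpha .
\end{equation}
Pullbacks from $B$ are omitted from the notation. If $N=0$, this is the product
of $B$ with a disk, and so it contains any number of disjoint parallel divisors
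of type $(\sigma,0)$.

We call $D$ \defin{ample} if it has type $(\lambda N,N)$ for some $\lambda>0$.

\begin{lemma}\label{lem:concave}
Let $D_1,\ldots,D_k$ be disjoint ample divisors in a closed symplectic manifold
$X$. They have disjoint concave tubular neighborhoods, and the closure of the
complement of these is a connected convex domain with $k$ boundary components.
\end{lemma}

\begin{proof}
If $\sigma=\lambda N$, then \eqref{eq:model} equals $d((\rho-\lambda)\alpha)$
for $\rho>0$. The corresponding Liouville field is $(\rho-\lambda)\p_\rho$, and
it points into $\{\rho\le\epsilon\}$ when $\epsilon<\lambda$. The complement is
connected because the $D_i$ have codimension two.
\end{proof}

\subsection{Two moves}

The first move is inflation, in the sense of Lalonde and McDuff \cite{LM}.

\begin{lemma}\label{lem:inflate}
Suppose $D\subset(X,\omega)$ has type $(\sigma,N)$, and $\sigma+tN$ is
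nondegenerate for all $t\in[0,T]$. Then there is a path of symplectic forms
$\omega_t$, $t\in[0,T]$, with $\omega_0=\omega$, for which $D$ has type
$(\sigma+tN,N)$. The forms $\omega_t$ agree with $\omega$ outside any given
neighborhood of $D$.
\end{lemma}

\begin{proof}
Take $\epsilon$ in \eqref{eq:model} so small that $\sigma+tN$ is nondegenerate
for $t\in[-\epsilon,T]$. Let $\chi:[0,\epsilon]\to[0,1]$ be smooth and
nonincreasing, equal to $1$ near $0$ and to $0$ near $\epsilon$. Put
$f_t(\rho)=\rho-t\chi(\rho)$, and for $0<\rho\le\epsilon$ define
$$
\omega_t=\sigma+d(f_t\alpha)=(\sigma-f_tN)+f_t'\,d\rho\wedge\alpha .
$$
This is closed. It is nondegenerate because $f_t'\ge1$ and
$-f_t\in[-\epsilon,T]$. Near $\rho=\epsilon$ it equals $\omega$. Near $\rho=0$
it equals $\sigma+tN+d(\rho\alpha)$, so it extends over $D$ as the model
\eqref{eq:model} for type $(\sigma+tN,N)$.
\end{proof}

The second move is the blow-up along a divisor \emph{of} $D$. We follow
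McDuff's construction \cite{McDuff84}, see also \cite{GS}. We include a
correction term $\zeta$, which will give us exact control of the form on $D$.

\begin{lemma}\label{lem:blowup}
Let $D_1,\ldots,D_k$ be disjoint divisors of types $(\sigma_i,N_i)$ in a closed
symplectic manifold $(X,\omega)$. Let $\Gamma_i\subset D_i$ be possibly empty
divisors, Poincar\'e dual to classes $\gamma_i\in\Pi$. Let
$\zeta\in H^2(X;\RR)$ satisfy $\zeta_i:=\zeta|_{D_i}\in\Pi$ for all $i$. Write
$\pi:\widetilde X\to X$ for the blow-up along $\Gamma=\bigcup\Gamma_i$, and $E$
for its exceptional divisor.

Then for all sufficiently small $s>0$, the manifold $\widetilde X$ has a
symplectic form, deformation equivalent to the usual blow-up form, for which
the proper transform $\widetilde D_i$ is a divisor of type
$$
\big(\sigma_i+s(\zeta_i-\gamma_i),\ N_i-\gamma_i\big).
$$
Moreover, $\PD[E]$ restricts to $\gamma_i$ on $\widetilde D_i$, and with
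$D=\bigcup D_i$ and $\widetilde D=\bigcup\widetilde D_i$,
\begin{equation}\label{eq:classes}
c_1(\widetilde X)=\pi^*c_1(X)-\PD[E],\qquad
\PD[\widetilde D]=\pi^*\PD[D]-\PD[E].
\end{equation}
\end{lemma}

\begin{proof}
There is an $\omega$-orthogonal splitting
$TX|_\Gamma=T\Gamma\oplus\nu_1\oplus\nu_2$ with
$TD|_\Gamma=T\Gamma\oplus\nu_1$. Choose compatible complex structures on the
three summands, and unitary connections on $\nu_1$ and $\nu_2$. These determine
an almost complex structure on the total space of $\nu=\nu_1\oplus\nu_2$.

Choose a tubular neighborhood map from $\nu$ to $X$ whose differential is the
identity along $\Gamma$, and under which $\nu_1$ corresponds to $D$. The almost
complex structure is $\omega$-compatible along $\Gamma$, hence $\omega$-tame
nearby. After shrinking the neighborhood, it extends to an $\omega$-tame
structure $J$ on $X$.

We form $\widetilde X$ by blowing up the origin in each fiber of $\nu$. The
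connections induce a horizontal distribution on the resulting bundle. Hence $J$
lifts to a smooth almost complex structure $\widetilde J$ for which $\pi$ is
holomorphic. It follows that $\pi^*\omega(v,\widetilde Jv)\ge0$ for every
tangent vector $v$. Equality holds only if $d\pi(v)=0$, that is, only if $v$ is
zero or is tangent to a fiber of the $\CP^1$-bundle $E\to\Gamma$.

The line bundle with Chern class $-\PD[E]$ has degree $1$ on these fibers, so
it has a connection whose Chern form is positive on all of them. Add to this
form the pullback of a closed form representing $\zeta$. The result is a closed
form $\eta$ in the class $\pi^*\zeta-\PD[E]$ that is still positive on the
fibers. On the compact unit sphere bundle of $\widetilde X$, the function
$\eta(v,\widetilde Jv)$ is positive near the zero set of
$\pi^*\omega(v,\widetilde Jv)$. Therefore
$$
\omega_s=\pi^*\omega+s\eta
$$
tames $\widetilde J$ for all small $s>0$. For $\zeta=0$ this is the usual
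blow-up form, and scaling $\zeta$ to zero gives a deformation to it.

The identities \eqref{eq:classes} are the standard ones for a blow-up in
complex codimension two whose center lies in $D$ with multiplicity one. Near
$\Gamma$, the proper transform is the fiberwise blow-up of the line bundle
$\nu_1$, which is $\nu_1$ again. So $\pi$ maps $\widetilde D_i$
diffeomorphically to $D_i$, and $\widetilde D_i$ meets $E$ transversely and
positively along $\Gamma_i$. This gives $\PD[E]|_{\widetilde D_i}=\gamma_i$,
and by \eqref{eq:classes} the normal bundle has Chern class $N_i-\gamma_i$.

Finally, $\omega_s$ restricts to $\widetilde D_i$ as $\sigma_i+s\eta$. This is
cohomologous to the form $\sigma_i+s(\zeta_i-\gamma_i)\in\Pi$. Both converge
uniformly to $\sigma_i$ as $s\to0$, so for small $s$ the segment between them
consists of symplectic forms. Moser's theorem now provides the required
parametrization.
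\end{proof}

In particular, if $\zeta_i=\gamma_i$, the move changes the type from
$(\sigma_i,N_i)$ to $(\sigma_i,N_i-\gamma_i)$. We will keep the name $D_i$ for
the proper transforms.

\subsection{Centers for the blow-ups}

\begin{lemma}\label{lem:toruscenters}
In the torus model, let $\sigma\in\Pi$ be nondegenerate. Let $\gamma\in\Pi$ be
rational, with $\gamma\wedge\sigma^{d-1}$ a positive multiple of $\sigma^d$.
Then some positive integer multiple of $\gamma$ is a finite sum of Poincar\'e
duals of divisors in $(B,\sigma)$.
\end{lemma}

\begin{proof}
Write $L(\delta)=\delta\wedge\sigma^{d-1}/\sigma^d$ for $\delta\in\Pi$. Let $S$
be the set of forms $\beta_1\wedge\beta_2$ with $L(\beta_1\wedge\beta_2)>0$,
where the $\beta_j$ are constant $1$-forms with integer coefficients. Such a
pair defines a submersion $\TT^{2d}\to\TT^2$. Its fiber is a union of parallel
subtori. The inequality says that this fiber is symplectic, and that with its
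symplectic orientation it is dual to $\beta_1\wedge\beta_2$.

Let $K$ be the convex cone generated by $S$. By density of rational $1$-forms,
its closure contains every real decomposable form with $L\ge0$. In particular,
it contains both signs of every decomposable form in $\ker L$. These forms span
$\ker L$: in linear coordinates with $\sigma=\sum dp_i\wedge dq_i$, they include
$$
dp_i\wedge dp_j,\quad dq_i\wedge dq_j,\quad dp_i\wedge dq_j,\quad
(dp_i+dp_j)\wedge(dq_i-dq_j)\qquad(i\ne j).
$$
Hence the closure of $K$ is the half-space $\{L\ge0\}$. A convex set in a
finite-dimensional space contains the interior of its closure, so $\gamma\in K$.
A rational vector in the cone spanned by finitely many rational vectors is a
nonnegative rational combination of them. Now clear denominators.
\end{proof}

In the K3 model, the intersection form is positive definite on $\Pi$, and every
nonzero element of $\Pi$ is a symplectic form.

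\begin{lemma}\label{lem:K3centers}
In the K3 model, let $0\ne w\in\Pi$ be rational. For all sufficiently large and
divisible $\ell$, the class $\ell w$ is dual to a connected surface that is a
divisor in $(B,\sigma)$ for every $\sigma\in\Pi$ with $\sigma\cdot w>0$.
\end{lemma}

\begin{proof}
The form $w$ is K\"ahler for one of the complex structures $J_w$ of the
hyperk\"ahler family. By the theorems of Kodaira and Bertini, $\ell w$ is dual
to a smooth connected $J_w$-holomorphic curve. The elements of $\Pi$ orthogonal
to $w$ are real parts of $(2,0)$-forms for $J_w$, so they vanish on complex
lines. Hence $\sigma$ tames $J_w$ whenever $\sigma\cdot w>0$.
\end{proof}

\section{The proof}

\subsection{Making divisors ample}

We begin with the torus model. Use coordinates $x_1,y_1,\ldots,x_d,y_d$, and put
$\sigma_0=\sum_jdx_j\wedge dy_j$.

\begin{prop}\label{prop:torus}
Let $D_1,\ldots,D_k$ be disjoint divisors of type $(\sigma_0,0)$ in a closed
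symplectic manifold $X$. Assume that for each $\gamma\in\Pi$, some class in
$H^2(X;\RR)$ restricts to $\gamma$ on every $D_i$. Then after finitely many
applications of Lemmas~\ref{lem:inflate} and~\ref{lem:blowup}, all the $D_i$
are ample.
\end{prop}

\begin{proof}
Set
$$
\kappa=dx_1\wedge dy_1+dx_2\wedge dy_2,\qquad
\tau=dx_1\wedge dx_2-dy_1\wedge dy_2,
$$
and let $v=\tau-\kappa$ and $\sigma_t=\sigma_0+tv$. Since $\tau^2=\kappa^2$ and
$\kappa\wedge\tau=0$, we have
$$
\sigma_t^{\,d}=\big((1-t)^2+t^2\big)\,\sigma_0^{\,d}.
$$
So every $\sigma_t$ is nondegenerate, and $\sigma_1^{\,d}=\sigma_0^{\,d}$.
Differentiating in $t$ gives
$v\wedge\sigma_t^{\,d-1}=\frac{4t-2}{d}\,\sigma_0^{\,d}$. In particular,
$$
(-v)\wedge\sigma_0^{\,d-1}=\tfrac2d\,\sigma_0^{\,d},\qquad
\big(v-\tfrac1d\sigma_1\big)\wedge\sigma_1^{\,d-1}=\tfrac1d\,\sigma_1^{\,d}.
$$
By Lemma~\ref{lem:toruscenters} there is an integer $R>0$ with
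$$
-Rv=\sum_a\gamma_a,\qquad R\big(v-\tfrac1d\sigma_1\big)=\sum_b\gamma'_b ,
$$
where each $\gamma_a$ is dual to a divisor in $(B,\sigma_0)$ and each
$\gamma_b'$ is dual to a divisor in $(B,\sigma_1)$.

We carry out three steps on all the $D_i$ simultaneously. The hypothesis on
$H^2(X;\RR)$ persists under blow-up, by pulling back classes. We may therefore
always apply Lemma~\ref{lem:blowup} with $\zeta_i=\gamma_i$.
\begin{enumerate}
\item Blow up successively along divisors dual to the $\gamma_a$. The type
becomes $(\sigma_0,Rv)$.
\item Inflate with $T=1/R$. This is allowed because every $\sigma_t$ is
nondegenerate, and the type becomes $(\sigma_1,Rv)$.
\item Blow up successively along divisors dual to the $\gamma'_b$. The type
becomes $(\sigma_1,\frac Rd\sigma_1)$.
\end{enumerate}
The last type is ample.
\end{proof}

In the K3 model two blow-ups are enough, and only the class $h$ has to extend.

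\begin{prop}\label{prop:K3}
Let $D_1,\ldots,D_k$ be disjoint divisors of type $(h,0)$ in a closed symplectic
six-manifold $(X,\omega)$. After two blow-ups along connected surfaces in each
$D_i$, with an inflation in between, all the $D_i$ have the same ample type
$(\lambda N,N)$. One can also arrange that $2N$ is dual to a divisor in
$(B,\lambda N)$.
\end{prop}

\begin{proof}
Choose a nonzero rational $u\in\Pi$ with $u\cdot h=0$. Choose $\ell$ so that
Lemma~\ref{lem:K3centers} provides surfaces dual to each of
$$
\gamma=\ell(h+2u),\qquad \gamma'=-\ell(h+u),\qquad -2\ell u .
$$

Since $\gamma\cdot h>0$, we can blow up along a surface dual to $\gamma$ in each
$D_i$. Taking $\zeta=0$ and $s<1/\ell$ gives type $(h-s\gamma,-\gamma)$.

The forms $h-t\gamma=(1-t\ell)h-2t\ell u$ are nonzero for all $t$, hence
symplectic. We can therefore inflate with $T=1/\ell-s$, which gives type
$(-2u,-\gamma)$.

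Now $\gamma'\cdot(-2u)=2\ell\,u\cdot u>0$, so we can blow up along a surface
dual to $\gamma'$ in each $D_i$. The pullback of the original class $[\omega]$
restricts to $h$ on every $D_i$. The class of the first exceptional divisor
restricts to $\gamma$. As $\gamma'=-\frac\ell2h-\frac12\gamma$, there is a class
$\zeta$ restricting to $\gamma'$ on every $D_i$. With this choice of $\zeta$,
the type becomes
$$
(-2u,\,-\gamma-\gamma')=(-2u,\,-\ell u).
$$
This is ample, with $N=-\ell u$ and $\lambda=2/\ell$. The third surface chosen
above is dual to $2N$, and it is symplectic for $\lambda N$.
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of the main theorem]
Let $d=n-1$, and give $X=\TT^{2d}\times S^2$ the sum of $\sigma_0$ and an area
form. This manifold is uniruled. For distinct points $p_1,\ldots,p_k\in S^2$,
the divisors $D_i=\TT^{2d}\times\{p_i\}$ satisfy the hypotheses of
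Proposition~\ref{prop:torus}. The resulting manifold $M$ is uniruled by (U),
and Lemma~\ref{lem:concave} provides the convex domain.

For the second statement, choose a quartic in $\CP^3$ that meets the Fermat
quartic transversely. Their intersection is a smooth connected curve. Let $X$
be the blow-up of $\CP^3$ along it, with a K\"ahler blow-up form. The pencil
spanned by the two quartics becomes a holomorphic map $X\to\CP^1$. The proper
transform $D$ of the Fermat quartic is a smooth fiber of this map, so its
normal bundle is trivial.

The hyperplane class and the exceptional divisor restrict to $h$ and $4h$ on
$D$. After rescaling, the K\"ahler form on $D$ is thus cohomologous to $h$.
Both are K\"ahler for the same complex structure, so by Moser's theorem $D$ has
type $(h,0)$. Take $k$ parallel copies of $D$, and apply
Proposition~\ref{prop:K3}, fact (U) and Lemma~\ref{lem:concave}. In total we
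have blown up $2k+1$ connected surfaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}(b)]
Let $d=n-1$. Let $\ZZ/k$ act on $\TT^{2d}\times S^2$, with the generator
translating $x_1$ by $1/k$ and rotating the round sphere by $2\pi/k$. The action
is free and preserves the product K\"ahler structure. The quotient $X$ is a
$\CP^1$-bundle over the torus $\TT^{2d}/(\ZZ/k)$, so it is uniruled.

If $p\in S^2$ is not a pole, then $\TT^{2d}\times\{p\}$ embeds in $X$ as a
divisor $D$ of type $(\sigma_0,0)$. The map $\pi_1(D)\to\pi_1(X)$ is the
inclusion of $\ZZ^{2d}$ in $\frac1k\ZZ\oplus\ZZ^{2d-1}$, which has index $k$.
Constant forms descend to $X$, so Proposition~\ref{prop:torus} applies.

Each blow-down map induces an isomorphism on fundamental groups and maps the
proper transform diffeomorphically to $D$. The index is therefore unchanged.
Take $C$ to be the concave neighborhood given by Lemma~\ref{lem:concave}.
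\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CY}]
Use the K3 model, and give $X=B\times S^2$ the sum of $h$ and an area form. The
divisors $D_0=B\times\{0\}$ and $D_\infty=B\times\{\infty\}$ satisfy
\begin{equation}\label{eq:anticanonical}
c_1(X)=\PD[D_0]+\PD[D_\infty].
\end{equation}
Both of our moves preserve this identity, by \eqref{eq:classes}.

Apply Proposition~\ref{prop:K3}, so that both divisors have type
$(\lambda N,N)$. Then apply Lemma~\ref{lem:blowup} once more, with $\Gamma_0$
empty, $\Gamma_\infty$ dual to $2N$, and $\zeta=-2\PD[D_0]$. This class
restricts to $-2N$ on $D_0$ and to $0$ on $D_\infty$. With
$\lambda'=\lambda-2s>0$, the types of $D_0$ and $D_\infty$ become
$$
(\lambda'N,\,N)\qquad\text{and}\qquad(\lambda'N,\,-N).
$$
We continue to write $X$ for the ambient manifold.

We now take the symplectic sum \cite{Gompf} along $D_0$ and $D_\infty$, which
can be done explicitly. Let $(P,\alpha)$ be the circle bundle of $D_0$. The
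circle bundle of $D_\infty$ is the same manifold with the opposite circle
action and connection form $-\alpha$. By \eqref{eq:model}, punctured
neighborhoods of the two divisors are therefore the halves $\{\rho>0\}$ and
$\{\rho<0\}$ of
$$
P\times(-\epsilon,\epsilon),\qquad
\lambda'N+d(\rho\alpha)=d\big((\rho-\lambda')\alpha\big).
$$
Gluing this collar to $X\setminus(D_0\cup D_\infty)$ gives a closed symplectic
manifold $Z$. The hypersurface $P=P\times\{0\}$ is transverse to the Liouville
field $(\rho-\lambda')\p_\rho$, so it has contact type. Its complement is
$X\setminus(D_0\cup D_\infty)$, which is connected.

By \eqref{eq:anticanonical}, $c_1(Z)$ restricts to zero on $Z\setminus P$. The
kernel of this restriction is the image of
$H^2(Z,Z\setminus P;\ZZ)\cong H^1(P;\ZZ)$. That group vanishes by the Gysin
sequence, since $H^1(B;\ZZ)=0$ and $N$ has infinite order. Hence $c_1(Z)=0$.
\end{proof}

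\subsection{The weak Lefschetz property}

\begin{proof}[Proof of Theorem~\ref{thm:index}(a)]
Let $\dim M=2n$. Identify a collar of $\p C$ with
$(1-\delta,1+\delta)\times\p C$, so that $\omega=d(r\lambda_0)$ for a contact
form $\lambda_0$. Since $C$ is concave, it occupies the side $r\ge1$. Choose a
compatible $J$ on $M$ that, on the collar, preserves $\ker\lambda_0$ and sends
$r\p_r$ to the Reeb field. There we have $\omega=-d(dr\circ J)$. So for a
$J$-holomorphic map $u$ in local coordinates $s+it$,
\begin{equation}\label{eq:subharmonic}
\Delta(r\circ u)\,ds\wedge dt=u^*\omega\ge0 .
\end{equation}

Choose a nonzero invariant $\langle\PD[\pt],a_2,\ldots,a_m\rangle_A$ with
$A\neq0$, and let $\mM$ and $\mu$ be as in (V). The functional
$\mu'(x)=\mu(x\cup\ev_2^*a_2\cup\cdots\cup\ev_m^*a_m)$ then satisfies
$\mu'(\ev_1^*\PD[\pt])\ne0$.

Let $\widehat M\to M$ be the connected cover corresponding to the image of
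$\pi_1(C)$, with the lifted metric. The domain $C$, together with its collar,
lifts homeomorphically to a compact domain $C_0\subset\widehat M$. Suppose that
the index is infinite, so that $\widehat M$ is not compact.

Let $\widehat\mM$ be the pullback of this cover along $\ev_1$. It comes with a
covering map $q:\widehat\mM\to\mM$ and a proper map
$e:\widehat\mM\to\widehat M$. The domain of a genus zero stable map is simply
connected, so the points of $\widehat\mM$ are exactly the lifts of the stable
maps in $\mM$ to $\widehat M$.

Suppose $u_j\to u$ in $\mM$. Collapsing necks gives surjections $f_j$ between
the domains, preserving marked points, for which the $C^0$-distance from $u_j$
to $u\circ f_j$ tends to zero. The same then holds for lifts whose values at
the first marked point converge. Hence the images of lifted curves vary
continuously in the Hausdorff metric. Applying this to the universal cover and
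using compactness of $\mM$, we find a number $R$ that bounds the diameter of
every lifted curve.

Let $\uU\subset\widehat\mM$ be the set of lifted curves whose images are
disjoint from $C_0$. It is open because $C_0$ is compact. We claim that it is
also closed. A limit $u$ of curves in $\uU$ avoids the interior of $C_0$.
Suppose it meets $\p C_0$. Since $u$ is connected and nonconstant, some
nonconstant component meets $\p C_0$, and $r\circ u$ has a local maximum there.
By \eqref{eq:subharmonic} and the strong maximum principle, $r\circ u$ is
constant near that point. Then $u^*\omega$ vanishes on an open set, and unique
continuation makes the component constant. This contradiction proves the claim.

The restriction $e|_\uU$ is therefore proper, and $q|_\uU$ is a local
homeomorphism. We can thus define a linear map
$$
\phi:\ H^{2n}_c(\widehat M;\QQ)\xrightarrow{\ e^*\ }\check H^{2n}_c(\uU;\QQ)
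\xrightarrow{\ q_!\ }\check H^{2n}(\mM;\QQ)\xrightarrow{\ \mu'\ }\QQ ,
$$
where $q_!$ is summation over the sheets. Since $\widehat M$ is connected, the
first group has a generator $\theta$ of integral one, and $\theta$ can be
supported in any small ball.

If the ball lies inside $C_0$, then $e(\uU)$ misses it, so $\phi(\theta)=0$.
On the other hand, $\widehat M$ is unbounded. We can therefore choose a ball
$\beta$ that projects injectively to $M$ and lies at distance greater than $R$
from $C_0$. Then $e^{-1}(\beta)\subset\uU$, and $q$ maps $e^{-1}(\beta)$
homeomorphically onto the preimage under $\ev_1$ of the projected ball. This
gives $q_!e^*\theta=\ev_1^*\PD[\pt]$, and so $\phi(\theta)\ne0$. The two
computations contradict each other, so the index is finite.
\end{proof}

\appendix

\section{Dimension four and K\"ahler forms}

This appendix justifies the comparisons made in the introduction. They all come
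from a standard Hodge index argument, which we recall for completeness.

\begin{lemma}\label{lem:positive}
If a closed symplectic manifold $(M^{2n},\omega)$ with $n\ge2$ contains $k$
disjoint concave domains, then the form
$(a,b)\mapsto\int_Ma\cup b\cup[\omega]^{n-2}$ on $H^2(M;\RR)$ is positive
definite on a subspace of dimension $k$.
\end{lemma}

\begin{proof}
Let $C$ be concave, with Liouville field $Y$. Extend $\iota_Y\omega$ from a
neighborhood of $\p C$ to a $1$-form $\beta$ on $C$. Then
$\eta_C=\omega-d\beta$ vanishes near $\p C$, and extends by zero to a closed
form on $M$. By Stokes' theorem,
\begin{equation}\label{eq:stokes}
\int_M\eta_C^2\wedge\omega^{n-2}
=\int_C\omega^n-\int_{\p C}\iota_Y\omega\wedge\omega^{n-1}.
\end{equation}
This is positive because $Y$ points inward. The classes obtained from disjoint
domains are orthogonal.
\end{proof}

\begin{prop}\label{prop:four}
Let $M$ be a closed uniruled symplectic four-manifold. Then every connected
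convex domain in $M$ has connected boundary, and $\pi_1(C)\to\pi_1(M)$ is
surjective for every connected concave domain $C$.
\end{prop}

\begin{proof}
The manifold $M$ is rational or ruled, see \cite[Theorem~4.3]{LR}. It therefore
contains an embedded symplectic sphere of nonnegative square, and so does each
of its finite covers. By McDuff's theorem \cite{McDuff90}, all these manifolds
have $b^+=1$. By Lemma~\ref{lem:positive}, none of them contains two disjoint
concave domains.

Every contact type hypersurface in $M$ separates \cite{ABW}. Distinct boundary
components of a connected convex domain therefore bound disjoint concave
domains, so there can be only one component.

For the second claim, the cover associated with the image of $\pi_1(C)$ is
finite by Theorem~\ref{thm:index}(a). One component of the preimage of $C$ maps
homeomorphically to $C$. If the degree exceeded one, there would be a second
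component, which is impossible.
\end{proof}

\begin{remark}\label{rem:kahler}
A rationally connected projective manifold is simply connected and has
$h^{2,0}=0$. So its closed connected hypersurfaces separate, and for a K\"ahler
form the pairing in Lemma~\ref{lem:positive} has only one positive direction.
Connected convex domains therefore have connected boundary in this case as
well. By the main theorem, this property is lost under symplectic blow-ups and
deformations, even if one starts from $\CP^3$.
\end{remark}

\begin{remark}\label{rem:CYfour}
Suppose a closed symplectic four-manifold contains a nonseparating contact type
hypersurface. The associated cyclic cover of degree $j$ is divided into $j$
copies of the manifold cut open along the hypersurface. Apply the computation
\eqref{eq:stokes} to each copy. The two boundary terms cancel, so each copy
supports a class of positive square, and the cover has $b^+\ge j$. If $c_1=0$,
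this contradicts the bound $b^+\le3$ of Bauer \cite{Bauer} and Li \cite{Li}
once $j\ge4$. Six is therefore the lowest dimension above two in which
Theorem~\ref{thm:CY} can hold.
\end{remark}

\end{document}
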